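# A short proof of the Robinson–Sikora theorem on $L_1$-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sikora related four properties of a degenerate elliptic operator on an open subset of $\mathbb R^d$: conservativeness, $L_1$-uniqueness, Markov uniqueness, and zero capacity of the boundary. We prove their whole theorem from textbook facts. The two implications that need growth conditions each take a few lines, using the resolvent equation and one family of cutoff functions. A further paragraph gives the version with Täcklind's growth condition.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subseteq\mathbb R^d$ be open, not necessarily connected, with $0\in\Omega$. Let $C=(c_{ij})$ be a real symmetric matrix whose entries are restrictions to $\Omega$ of locally Lipschitz functions on $\mathbb R^d$. Assume that $C(x)>0$ for every $x\in\Omega$. Put

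$$H\varphi=-\operatorname{div}(C\nabla\varphi),\qquad \varphi\in\mathcal D:=C_c^\infty(\Omega).$$

The growth of the coefficients is measured by

$$c(t)=\sup\{\|C(x)\|:x\in\Omega,\ |x|<t\},\qquad \mu(s)=\int_0^s c(t)^{-1/2}\,dt .$$

Function spaces and unmarked integrals are over $\Omega$. Write

$$\Gamma(u,v)=C\nabla u\cdot\nabla v,\quad \Gamma(u)=\Gamma(u,u),\quad (u,v)=\int uv,\quad [u,v]=\int\big(\Gamma(u,v)+uv\big).$$

Let

$$V=\{u\in L_2\cap W^{1,2}_{\rm loc}:\Gamma(u)\in L_1\},\qquad \|u\|_V^2=[u,u],$$

and let $V_0$ be the closure of $\mathcal D$ in $V$. The form $\int\Gamma(u,v)$ defines the Neumann extension $H_N$ of $H$ when its domain is $V$, and the Dirichlet extension $H_D$ when its domain is $V_0$. Put $S_t=e^{-tH_D}$.

The capacity $\operatorname{cap}(\partial\Omega)$ is the infimum of $\|\psi\|_V^2$ over all $\psi\in V$ such that $\psi\ge1$ a.e. on $U\cap\Omega$ for some open set $U\supseteq\partial\Omega$.

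Consider the following conditions.

- **(I)** $H$ is *conservative*: $S_t1=1$ for all $t>0$.
- **(II)** $H$ is *$L_1$-unique*: exactly one extension of $-H$ generates a strongly continuous semigroup on $L_1$.
- **(III)** $H$ is *Markov unique*: exactly one self-adjoint extension of $-H$ generates a submarkovian semigroup on $L_2$.
- **(IV)** $\operatorname{cap}(\partial\Omega)=0$.

**Theorem 1** (Robinson–Sikora [RS1, Theorem 1.1]).

(a) *One always has* (I) $\Leftrightarrow$ (II) $\Rightarrow$ (III) $\Rightarrow$ (IV).

(b) *If $\mu(s)\to\infty$ as $s\to\infty$, then* (IV) $\Rightarrow$ (III).

(c) *All four conditions are equivalent if, for some $\lambda>0$,*

$$\int_0^\infty s^{d/2}e^{-\lambda\mu(s)^2}\,ds<\infty. \tag{1}$$

### 1.2. Earlier proofs

In [RS1], the implications (I) $\Leftrightarrow$ (II) $\Rightarrow$ (III) are quoted from Davies [D1], who builds on work of Azencott, and from Eberle [E]. Part (b) rests on an extremality theorem: every submarkovian extension lies between $H_N$ and $H_D$. This is proved using truncated Dirichlet forms and a regularity theorem from [RS2].

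Part (c) takes six steps in [RS1]. They use the theorem for bounded domains from [RS2], a sequence of approximating operators, monotone convergence of forms, Davies–Gaffney bounds, and a passage from $L_2$- to $L_1$-convergence of semigroups.

Robinson [R] later proved (III) $\Rightarrow$ (II) on connected domains under the more general Täcklind condition on the volumes of intrinsic balls. He also allowed lower-order terms. His proof uses the extremality theorem, parabolic regularity, and Grigor'yan's uniqueness argument for the heat equation. Grigor'yan and Masamune [GM] prove parallel results on smooth weighted manifolds.

One can also approach (c) through a general volume criterion for conservativeness. The criterion of Grigor'yan [G] and Sturm [St] is proved with the heat equation. Pigola, Rigoli and Setti [PRS] treat Gaussian volume growth through the weak maximum principle at infinity.

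The closest work to ours is the recent criterion of Ding, Huang, Liu and Zhou [DHLZ], which also covers capacity growth and forms with jumps. They split a resolvent $w$ as $\min(w,\tau)+(w-\tau)_+$. They control the first part using equilibrium potentials and excessive functions, and the second using a truncated logarithm and a weighted Cauchy–Schwarz inequality.

### 1.3. What is new

The contribution is a simpler proof. There are two main simplifications.

1. **Part (b) needs no extremality theorem.** The difference of two submarkovian resolvents produces a *bounded* solution of $u+Hu=0$. For a bounded solution, Caccioppoli's inequality extends by continuity to every cutoff in $V_0$. Condition (IV) says exactly that $V_0$ contains the cutoffs, including those that do not vanish near $\partial\Omega$.

2. **Part (c) needs only two test functions.** We test the resolvent equation for $w$ with a cutoff and with $\log(1+w/\tau)$. The idea of combining a logarithmic test function with Cauchy–Schwarz comes from [DHLZ]. We shift the logarithm instead of truncating it, so that one estimate controls all of $w$. This removes their splitting and their potential theory. No approximating operators, heat equation estimates or iteration are needed.

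Part (a) uses classical ideas, credited where they occur. We prove it in full, including the regularity lemma and the implications that [RS1] quotes. No result from the papers in §1.2 is used in the proof.

## 2. Standard facts

We work with real functions; the complex case follows by complexification. Besides elementary Sobolev calculus and functional analysis, we use the following textbook facts.

- The form $\int\Gamma(u,v)$ is a Dirichlet form on each of $V$ and $V_0$. In particular, these are Hilbert spaces, stable under $u\mapsto\Phi(u)$ for Lipschitz $\Phi$ with $\Phi(0)=0$, and the semigroups $e^{-tH_N}$ and $e^{-tH_D}$ are submarkovian [FOT, §§1.2–1.4, 3.1].
- A symmetric submarkovian semigroup extends from $L_1\cap L_2$ to a strongly continuous semigroup of positive contractions on $L_1$. It acts on $L_\infty$ by duality [D2, §1.4].
- Similarity transformations and bounded perturbations preserve the class of generators of strongly continuous semigroups [N, Part A].

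Let $-A$ be the generator of $S$ on $L_1$, and put

$$R=(1+A)^{-1}=\int_0^\infty e^{-t}S_t\,dt .$$

On $L_1\cap L_2$ this operator agrees with $(1+H_D)^{-1}$. Hence $R(1+H)\varphi=\varphi$ for $\varphi\in\mathcal D$, so $A$ extends $H$.

Let $\mathcal F=\{f\in L_1:0\le f\le1\}$. Its span is dense in $L_1$ and in $L_2$. For $f\in\mathcal F$, the function $w=Rf$ lies in $\mathcal F\cap V_0$ and satisfies

$$\int\Gamma(w,\psi)=\int(f-w)\psi\qquad(\psi\in V_0). \tag{2}$$

By duality, (I) says that $\int S_tf=\int f$ for all $f\in\mathcal F$ and $t>0$. The function $t\mapsto\int S_tf$ is continuous and at most $\int f$. Therefore

$$\text{(I)}\quad\Longleftrightarrow\quad\int Rf=\int f\quad\text{for all }f\in\mathcal F. \tag{3}$$

Finally, let $V_c$ be the space of $W^{1,2}$ functions with compact support in $\Omega$. Mollification gives $V_c\subseteq V_0$.

*Remark on the definitions.* In [RS1] the Neumann form is introduced as $\sup_\chi\overline h_\chi$. Here $\chi\in\mathcal D$, $0\le\chi\le1$, and $\overline h_\chi$ is the closure of the form $\int\chi\Gamma(\varphi)$ on $\mathcal D$. This is the same form as ours. An element of $D(\overline h_\chi)$ is $W^{1,2}$ on the interior of $\{\chi=1\}$, by local ellipticity. Conversely, cutting off and mollifying gives $\overline h_\chi(u)=\int\chi\Gamma(u)$ for every $u\in L_2\cap W^{1,2}_{\rm loc}$. Now take the supremum over $\chi$.

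## 3. Bounded solutions: (I) ⇔ (II) ⇒ (III)

Let

$$\mathcal N=\{u\in L_\infty:(u,(1+H)\varphi)=0\text{ for all }\varphi\in\mathcal D\}.$$

**Lemma 2.** *If $\mathcal N=\{0\}$, then* (II) *holds. If $\mathcal N\cap L_2=\{0\}$, then* (III) *holds.*

*Proof.* If $\mathcal N=\{0\}$, then $(1+H)\mathcal D$ is dense in $L_1$ by Hahn–Banach. Applying $R$ shows that $\mathcal D$ is a core for $A$. Any generator $-A'$ extending $-H$ is closed, so $A'$ extends $A$. Since $\alpha+A$ and $\alpha+A'$ are both bijective for large $\alpha$, we get $A'=A$.

For the second claim, let $K$ be a submarkovian self-adjoint extension of $H$, and let $f\in\mathcal F$. Then $u=(1+K)^{-1}f-Rf$ lies in $L_2\cap L_\infty$, and

$$(u,(1+H)\varphi)=(f,\varphi)-(f,\varphi)=0\qquad(\varphi\in\mathcal D).$$

So $u=0$ by hypothesis. The two resolvents agree on $\mathcal F$, and hence $K=H_D$. ∎

The only regularity result we need follows from Friedrichs' commutator argument [F].

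**Lemma 3.** *Every $u\in\mathcal N$ lies in $W^{1,2}_{\rm loc}$ and satisfies $[u,\psi]=0$ for all $\psi\in V_c$.*

*Proof.* Fix $\eta\in\mathcal D$. Let $j_\varepsilon$ be a standard mollifier and put $u_\varepsilon=j_\varepsilon*u$. For $x$ near $\operatorname{supp}\eta$ and small $\varepsilon$, define a smooth vector field by

$$G_{\varepsilon,i}(x)=-\sum_k\int u(y)\,\partial_{y_k}\big(c_{ik}(y)j_\varepsilon(x-y)\big)\,dy .$$

The equation for $u$, tested with $j_\varepsilon(x-\cdot)$, says that $\operatorname{div}G_\varepsilon=u_\varepsilon$. Moreover $G_\varepsilon=C\nabla u_\varepsilon+b_\varepsilon$, where

$$b_{\varepsilon,i}(x)=\sum_k\int u(y)\,\partial_{y_k}\big((c_{ik}(x)-c_{ik}(y))j_\varepsilon(x-y)\big)\,dy .$$

This integrand vanishes for $|x-y|>\varepsilon$. It is $O(\varepsilon^{-d})$, because $u$ is bounded and $C$ is locally Lipschitz. Thus $b_\varepsilon$, like $u_\varepsilon$, is bounded on $\operatorname{supp}\eta$ uniformly in $\varepsilon$. Integration by parts gives

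$$0\le\int\eta^2u_\varepsilon^2=-\int(C\nabla u_\varepsilon+b_\varepsilon)\cdot(\eta^2\nabla u_\varepsilon+2\eta u_\varepsilon\nabla\eta).$$

Since $C$ is bounded and uniformly positive on $\operatorname{supp}\eta$, it follows that

$$\|\eta\nabla u_\varepsilon\|_2^2\le M\big(1+\|\eta\nabla u_\varepsilon\|_2\big),$$

with $M$ independent of $\varepsilon$. So $\eta\nabla u_\varepsilon$ is bounded in $L_2$. As $\eta$ was arbitrary, $u\in W^{1,2}_{\rm loc}$. Integration by parts now gives $[u,\psi]=0$ for $\psi\in\mathcal D$, and mollification extends this to $V_c$. ∎

**Proof that (I) implies (II) and (III).** By Lemma 2 it suffices to show that $\mathcal N=\{0\}$. We use the classical minimality argument for the Dirichlet resolvent (compare [D1]).

Let $u\in\mathcal N$ with $|u|\le1$, and put $v=1-u\ge0$. By Lemma 3, $[v,\psi]=\int\psi$ for $\psi\in V_c$. Let $f\in\mathcal F$, $w=Rf$ and $\varphi\in\mathcal D$. The function $\psi=(\varphi-v)_+$ vanishes off $\operatorname{supp}\varphi$, so it lies in $V_c$. By (2),

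$$\|\psi\|_V^2=[\varphi-v,\psi]=[\varphi-w,\psi]-\int(1-f)\psi\le\|\varphi-w\|_V\|\psi\|_V .$$

Hence $\|(\varphi-v)_+\|_2\le\|\varphi-w\|_V$. Letting $\varphi\to w$ in $V_0$ gives $Rf\le1-u$.

For $g\in\mathcal F$ it follows that $(u,g)\le\int g-(f,Rg)$. Let $f\uparrow1$ and use (3) to get $(u,g)\le0$. Thus $u\le0$. The same applies to $-u$, so $u=0$. ∎

**Proof that (II) implies (I).** We use Arendt's rank-one perturbation [N, A-II, §1]. Choose $0\ne g\in\mathcal D$ with $\int g=0$, and put $Pf=(\int f)\,g$ for $f\in L_1$. Then $P^2=0$, so $T=1+P$ has inverse $1-P$. Since $g\in D(A)$, both $T$ and $T^{-1}$ preserve $D(A)$, and $AP$ is bounded. The identity

$$TA=TAT^{-1}+TAP$$

therefore shows that $-TA$ is a generator.

Since $\int H\varphi=0$ for $\varphi\in\mathcal D$, the operator $TA$ extends $H$. So (II) forces $TA=A$, that is, $PA=0$. Hence $\int(f-Rf)=\int ARf=0$ for all $f\in L_1$, and (3) gives (I). ∎

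## 4. The capacity condition: (III) ⇒ (IV)

Call a locally Lipschitz function $\eta$ on $\Omega$ a *cutoff* if $\eta$ and $\Gamma(\eta)$ are bounded and $\eta$ vanishes outside a bounded set. A cutoff need not vanish near $\partial\Omega$. Every cutoff lies in $V$. The next lemma is a localized form of the capacity arguments in [RS1].

**Lemma 4.** *Condition* (IV) *holds if and only if every cutoff lies in $V_0$.*

*Proof.* Assume (IV). There are $\psi_n\to0$ in $V$ and open sets $U_n\supseteq\partial\Omega$ with $\psi_n\ge1$ a.e. on $U_n\cap\Omega$. Replacing $\psi_n$ by $\min(\psi_n,1)$, we may assume that $\psi_n=1$ there.

Let $\eta$ be a cutoff. Then $\eta(1-\psi_n)$ vanishes outside a bounded set and on $U_n\cap\Omega$, so it lies in $V_c$. Multiplication by $\eta$ is bounded on $V$, because

$$\Gamma(\eta\psi)\le2\eta^2\Gamma(\psi)+2\psi^2\Gamma(\eta).$$

Thus $\eta(1-\psi_n)\to\eta$ in $V$, and $\eta\in V_0$.

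Conversely, suppose that all cutoffs lie in $V_0$. Take $\chi_n\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\{|x|<n\}$. Its restriction to $\Omega$ is a cutoff, since $C$ is bounded on bounded sets. Given $\varepsilon>0$, choose $\varphi_n\in\mathcal D$ with $\|\chi_n-\varphi_n\|_V\le2^{-n}\varepsilon$. Then

$$\psi=\sum_{n\ge1}|\chi_n-\varphi_n|$$

converges in $V$, and $\|\psi\|_V\le\varepsilon$. The open set $U=\bigcup_n(\{|x|<n\}\setminus\operatorname{supp}\varphi_n)$ contains $\partial\Omega$, and $\psi\ge1$ a.e. on $U\cap\Omega$. So (IV) holds. ∎

If (III) holds, then $H_N=H_D$, so $V=V_0$, and Lemma 4 gives (IV). This completes the proof of Theorem 1(a).

## 5. The converse implications

Assume (IV), and assume that $\mu(s)\to\infty$. Put $\rho(x)=\mu(|x|)$. This function is Lipschitz because $c\ge\|C(0)\|>0$. By continuity, $\|C(x)\|\le c(|x|)$ for $x\in\Omega\setminus\{0\}$, so $\Gamma(\rho)\le1$ a.e. Define

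$$B_r=\{x\in\Omega:\rho(x)<r\},\qquad \eta_r=\min\{1,(2-2\rho/r)_+\}.$$

The sets $B_r$ are bounded, so each $\eta_r$ is a cutoff. By Lemma 4 and the chain rule,

$$\eta_r\in V_0,\qquad 0\le\eta_r\uparrow1\ \text{ as }r\to\infty,\qquad \Gamma(\eta_r)\le4r^{-2}\,1_{B_r\setminus B_{r/2}}. \tag{4}$$

**Proof of Theorem 1(b).** Let $u\in\mathcal N\cap L_2$ and $\eta\in\mathcal D$. Lemma 3 gives

$$0=[u,\eta^2u]=\int\big(\Gamma(\eta u)-u^2\Gamma(\eta)+\eta^2u^2\big),$$

and hence Caccioppoli's inequality

$$\int\eta^2u^2\le\int u^2\,\Gamma(\eta).$$

Since $u$ is bounded, both sides are continuous in $\eta$ for the norm of $V$. The inequality therefore holds for all $\eta\in V_0$. By (4),

$$\int\eta_r^2u^2\le4r^{-2}\|u\|_2^2 .$$

Letting $r\to\infty$ gives $u=0$, and Lemma 2 gives (III). ∎

**Proof of Theorem 1(c).** By (a), it suffices to prove (IV) $\Rightarrow$ (I). Since $\mu$ is increasing, the integral in (1) is at least $e^{-\lambda\mu(s)^2}s^{1+d/2}/(1+d/2)$ for every $s$. Hence $s^{d/2}e^{-\lambda\mu(s)^2}\to0$. In particular $\mu(s)\to\infty$, so (4) is available. As $|B_{\mu(s)}|\le(2s)^d$, we also get

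$$e^{-2\lambda r^2}|B_r|\to0\qquad(r\to\infty). \tag{5}$$

Let $f\in\mathcal F$, $w=Rf$ and $\tau>0$. Take $\psi=\log(1+w/\tau)\in V_0$ in (2). Since $0\le w\le1$,

$$\int\frac{\Gamma(w)}{w+\tau}=\int(f-w)\log(1+w/\tau)\le\|f\|_1\log(1+1/\tau).$$

Next take $\psi=\eta_r$ in (2). By Cauchy–Schwarz,

$$\Big(\int(f-w)\eta_r\Big)^2=\Big(\int\Gamma(w,\eta_r)\Big)^2\le\int\frac{\Gamma(w)}{w+\tau}\cdot\int(w+\tau)\Gamma(\eta_r).$$

Put $m(r)=\int_{B_r\setminus B_{r/2}}w$. These two estimates and (4) give

$$\Big(\int(f-w)\eta_r\Big)^2\le4\|f\|_1\,\frac{\log(1+1/\tau)}{r^2}\,\big(m(r)+\tau|B_r|\big). \tag{6}$$

Choose $\tau=e^{-2\lambda r^2}$ and let $r\to\infty$. The fraction tends to $2\lambda$. We have $m(r)\to0$ because $w\in L_1$, and $\tau|B_r|\to0$ by (5). By dominated convergence on the left, $\int(f-w)=0$. This is (I), by (3). ∎

The proof of Theorem 1 is complete.

## 6. Complement: the Täcklind condition

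The same inequality (6) also gives the weaker growth condition used in [G] and [R]. When $\rho$ is the intrinsic distance from a point, the following corollary contains the symmetric case of [R, Theorem 1.1].

**Corollary 5.** *Assume only that $C$ is real, symmetric, positive definite and locally Lipschitz in $\Omega$. Let $\rho\ge0$ be locally Lipschitz on $\Omega$ with $\Gamma(\rho)\le1$ a.e. Suppose that the sets $B_r=\{\rho<r\}$ have finite measure and that*

$$\int_1^\infty\frac{r\,dr}{\ell(r)}=\infty,\qquad\text{where }\ \ell(r)=\log(2+|B_r|).$$

*Then* (I), (II) *and* (III) *are equivalent.*

*Proof.* Sections 2 and 3 use only these assumptions on $C$, so it remains to prove (III) $\Rightarrow$ (I). Define $\eta_r$ as before. Under (III) we have $\eta_r\in V=V_0$, so (4) and (6) hold.

Take $\tau=(2+|B_r|)^{-2}$. Then $\log(1+1/\tau)\le3\ell(r)$ and $\tau|B_r|\ell(r)\le1$, so

$$\Big(\int(f-w)\eta_r\Big)^2\le12\|f\|_1\,\frac{\ell(r)m(r)+1}{r^2}.$$

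If $\int(f-w)\ne0$, there is therefore a constant $\kappa$ with $r/\ell(r)\le\kappa\,m(r)/r$ for all large $r$. We integrate over the radius, as in [DHLZ]. By Tonelli's theorem,

$$\int_0^\infty m(r)\,\frac{dr}{r}\le(\log2)\,\|w\|_1<\infty .$$

This contradicts the hypothesis. So (I) holds, by (3). ∎

## References

- **[D1]** E. B. Davies, *$L^1$ properties of second order elliptic operators*, Bull. London Math. Soc. 17 (1985), 417–436.
- **[D2]** E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
- **[DHLZ]** Y. Ding, X. Huang, S. Liu and C. Zhou, *Analysis of Dirichlet forms I: Stochastic completeness*, arXiv:2612.07489 (2026).
- **[E]** A. Eberle, *Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators*, Lecture Notes in Math. 1718, Springer, 1999.
- **[F]** K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944), 132–151.
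- **[FOT]** M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- **[G]** A. Grigor'yan, *On stochastically complete manifolds*, Soviet Math. Dokl. 34 (1987), 310–313.
- **[GM]** A. Grigor'yan and J. Masamune, *Parabolicity and stochastic completeness of manifolds in terms of the Green formula*, J. Math. Pures Appl. 100 (2013), 607–632.
- **[N]** R. Nagel (ed.), *One-parameter Semigroups of Positive Operators*, Lecture Notes in Math. 1184, Springer, 1986.
- **[PRS]** S. Pigola, M. Rigoli and A. G. Setti, *Volume growth, "a priori" estimates, and geometric applications*, Geom. Funct. Anal. 13 (2003), 1302–1328.
- **[R]** D. W. Robinson, *Uniqueness of diffusion operators and capacity estimates*, J. Evol. Equ. 13 (2013); arXiv:1311.5281.
- **[RS1]** D. W. Robinson and A. Sikora, *$L_1$-uniqueness of degenerate elliptic operators*, Studia Math. 203 (2011); arXiv:1009.5065.
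- **[RS2]** D. W. Robinson and A. Sikora, *Markov uniqueness of degenerate elliptic operators*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011); arXiv:0912.4536.
- **[St]** K.-T. Sturm, *Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties*, J. Reine Angew. Math. 456 (1994), 173–196.
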